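\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\U}{{\rm U}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\midd}{mid}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
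\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Interlacing and skew representations\\ of twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev proved a Sylvester theorem for the twisted Yangians and used it to make
each multiplicity space of the restriction $\spa_{2n}\downarrow\spa_{2m}$ into
an irreducible module over $\Y(\spa_{2n-2m})$, whose highest weight and Drinfeld
polynomials he calculated. We give a short proof of these results. Up to a known
factor, each component of the highest weight is an eigenvalue of a Schur
complement of a Hermitian operator, so that its zeros and poles interlace.
Together with the central characters and the existence of the Drinfeld
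polynomials, this determines the highest weight. No bases, branching rules or
Mickelsson algebras are needed, even for $m=n-1$.
\end{abstract}

\section{Introduction}

Let $\g_N$ be the Lie algebra $\oa_N$ or $\spa_N$, and let $\g_M$ be its natural
subalgebra of the same type, with $N-M$ even. If $V(\la)$ and $V(\mu)$ are
finite-dimensional irreducible modules over $\g_N$ and $\g_M$, then the
centralizer of $\g_M$ in $\U(\g_N)$ acts on the space
$\Hom_{\g_M}(V(\mu),V(\la))$. Olshanski~\cite{o} found that the {\it twisted
Yangian\/} $\Y(\g_{N-M})$ maps to this centralizer; see also \cite{mo}. The
resulting modules are the {\it skew representations\/}. Their counterparts for
$\gl_N$ were identified by Nazarov and Tarasov~\cite{nt}.

Molev~\cite{m:sr} obtained such a map from a quantum Sylvester theorem. He showed
that in the symplectic case the skew representations are irreducible, and that
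their Drinfeld polynomials are read off from the intersections of a diagram
$\Ga(\mu)$ with the vertical shifts of a diagram $\Ga(\la)$. His calculation
depends on two results of \cite{m:br}, both obtained with Mickelsson algebras:
a basis of Gelfand--Tsetlin type for $V(\la)$, and the solution of the problem for
$m=n-1$. The highest vector is located in that basis by maximizing the weight over
all patterns, and its eigenvalues are then extracted from identities for the
Sklyanin comatrix.

Here we determine the eigenvalues without locating the vector. We attach to a
highest weight $\la$ the set of its {\it holes\/}, the nonzero integers which are
not of the form $\pm(i-\la_i)$. Suppose first that $m=n-1$. Unitarity of $V(\la)$
shows that the eigenvalue in question, suitably normalized, is a rational function
with interlacing zeros and poles. It is therefore described by a set of integers.
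The existence of the Drinfeld polynomial and a comparison of central characters
show that the holes of $\la$ arise from those of $\mu$ by moves of length at most
one, and that our set consists of the holes which move to the right. For general
$m$ there are $n-m$ such steps. The existence of the remaining Drinfeld polynomials
says that a hole can move only if it made the same move at the preceding step.
Thus every hole goes straight to its destination and stays there. The roots of the
$l$-th Drinfeld polynomial correspond to the holes displaced by $l-1$.

In Sections~\ref{sec:ety} and~\ref{sec:ty} we prove the Sylvester theorem
\cite[Theorem~3.1]{m:sr}, in both the orthogonal and symplectic cases. As in
\cite{m:sr}, which follows \cite{bk} at this point, we start from a Schur
complement. However, we identify its entries by Cramer's rule, and we deduce the
symmetry relation from the symmetry of the Sklyanin determinant. This removes the
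comatrix and the commutation relations for minors from the argument. In
Section~\ref{sec:sr} we prove irreducibility and calculate the highest weight and
the Drinfeld polynomials \cite[Corollary~4.2, Theorems~4.8 and~4.9]{m:sr}.
The further application of the Sylvester theorem to projective limits of
centralizers is not discussed.

No result of \cite{m:sr} or \cite{m:br} is used. Apart from classical
representation theory, we rely on the basic properties of twisted Yangians listed
in Section~\ref{subsec:pre}, and on the existence of highest vectors and Drinfeld
polynomials \cite{m:fd}, which is needed to state the result. The use of the chain
of intermediate subalgebras $\spa_{2k}$ is retained from \cite{m:sr}, and the proof
of irreducibility is a version of the invariant theory argument of \cite{o,mo}.

The skew representations have also been realized by generalized Young symmetrizers
in the work of Nazarov~\cite{n}, and by Howe duality and Mickelsson algebras in the
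work of Khoroshkin and Nazarov~\cite{kn1}; see also \cite{kn2}. These constructions
give models of the whole module. Our argument does not require a model.

\section{Extended twisted Yangian}\label{sec:ety}

\subsection{Preliminaries}\label{subsec:pre}

Our conventions are those of \cite{m:sr,mno}. Let $N=2n$ or $2n+1$. The basis
vectors $e_i$ of $\CC^N$ and the matrix units $e_{ij}$ are indexed by
$-n,\dots,n$, with $0$ omitted for even $N$. Upper signs refer to $\oa_N$ and lower
signs to $\spa_N$. Put
\[
\theta_{ij}=1,\quad \al_p(u)=1\quad\text{for }\oa_N;\qquad
\theta_{ij}=\sgn i\,\sgn j,\quad \al_p(u)=\frac{u+1/2}{u-p+1/2}\quad\text{for }\spa_N,
\]
and define a transposition by $(X^t)_{ij}=\theta_{ij}X_{-j,-i}$. The Lie algebra
$\g_N\subset\gl_N$ is spanned by the $F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i}$, and
$F$ denotes the matrix $(F_{ij})$. Set $R(u)=1-P/u$ and $R^t(u)=1-Q/u$, where
\[
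P=\sum e_{ij}\ot e_{ji},\qquad Q=\sum\theta_{ij}\,e_{-j,-i}\ot e_{ji}.
\]

The {\it extended twisted Yangian\/} $\X(\g_N)$ is generated by the coefficients of
the entries $s_{ij}(u)=\delta_{ij}+s_{ij}^{(1)}u^{-1}+\cdots$ of a matrix $S(u)$,
subject to the relation
\begin{equation}\label{quat}
R(u-v)S_1(u)R^t(-u-v)S_2(v)=S_2(v)R^t(-u-v)S_1(u)R(u-v).
\end{equation}
Here subscripts indicate tensor factors. The {\it twisted Yangian\/} $\Y(\g_N)$ is
obtained by imposing also the symmetry relation
\begin{equation}\label{sym}
S^t(-u)=S(u)\pm\frac{S(u)-S(-u)}{2u}.
\end{equation}
It has the evaluation homomorphism $S(u)\mapsto 1+F/(u\pm1/2)$ onto $\U(\g_N)$.

Put $u_i=u-i+1$, $S_i=S_i(u_i)$ and $R^t_{ij}=R^t_{ij}(-u_i-u_j)$. Starting from
$\langle S_1\rangle=S_1$, define
\[
\langle S_1,\dots,S_k\rangle=\langle S_1,\dots,S_{k-1}\rangle\,
R^t_{1k}\cdots R^t_{k-1,k}\,S_k.
\]
Let $A_k=\sum\sgn\sigma\cdot P_\sigma$ be the antisymmetrizer on $(\CC^N)^{\ot k}$.
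The {\it Sklyanin minor\/} $s^{a_1\cdots a_k}_{b_1\cdots b_k}(u)$ is the entry of
$A_k\langle S_1,\dots,S_k\rangle$ in row $(a_1,\dots,a_k)$ and column
$(b_1,\dots,b_k)$. The {\it Sklyanin determinant\/} and its normalized form are
\[
\sdet S(u)=s^{-n\cdots n}_{-n\cdots n}(u),\qquad
D_S(u)=\al_{-n}(u)\sdet S(u+N/2).
\]
Both equal $1$ for the empty matrix. We need the following facts from
\cite[Sections~3, 4 and~6]{mno}.
\begin{enumerate}
\item[(a)] Each of \eqref{quat} and \eqref{sym} is inherited by the submatrix
$S_{II}(u)$ on any set of indices $I=-I$, as is seen by writing out the entries.
The matrix $S^\circ(u)=S(-u-N/2)^{-1}$ also satisfies \eqref{quat}.
\item[(b)] In $\X(\g_N)$ the Sklyanin minors are skew-symmetric in the upper
indices and in the lower indices. In particular,
$A_N\langle S_1,\dots,S_N\rangle=\sdet S(u)\,A_N$.
\item[(c)] In $\Y(\g_N)$ the coefficients of $D_S(u)$ are central, and
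$D_S(u)=D_S(-u-1)$.
\item[(d)] There is a series $\delta(u)$ with constant term $1$ and coefficients
central in $\X(\g_N)$ such that
$R(2u)S_1(u)Q=\big(1\mp\frac1{2u}\big)\delta(u)S_2(-u)Q$, that is,
\begin{equation}\label{delta}
2u\,S(u)\mp S^t(u)=(2u\mp1)\,\delta(u)\,S^t(-u).
\end{equation}
Relation \eqref{sym} is equivalent to $\delta(u)=1$.
\end{enumerate}

We also record the standard expansion of a minor along its last column.

\begin{lem}\label{lem:exp}
In $\X(\g_N)$ we have
\begin{multline}\label{exp}
s^{a_1\cdots a_k}_{b_1\cdots b_k}(u)=\sum_{p=1}^k(-1)^{k-p}\Big(
s^{a_1\cdots\widehat a_p\cdots a_k}_{b_1\cdots b_{k-1}}(u)\,s_{a_pb_k}(u_k)\\
+\sum_{q=1}^{k-1}\frac{\theta_{a_p,-b_q}}{2u-k+1}\,
s^{a_1\cdots\widehat a_p\cdots a_k}_{b_1\cdots(-a_p)\cdots b_{k-1}}(u)\,
s_{-b_q,b_k}(u_k)\Big),
\end{multline}
where the hat marks an omitted index and $-a_p$ stands in place of $b_q$.
\end{lem}

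\begin{proof}
Let $Z=A_{k-1}\langle S_1,\dots,S_{k-1}\rangle$. For $i<j<k$ we have
$Q_{ik}Q_{jk}=P_{ij}Q_{jk}$, and so $ZQ_{ik}Q_{jk}=-ZQ_{jk}$ by (b).
Induction on $j$ gives
\[
Z\,R^t_{1k}\cdots R^t_{jk}=Z\,\Big(1+\frac{Q_{1k}+\dots+Q_{jk}}{2u-k+1}\Big).
\]
Take $j=k-1$, use $A_k=(1-P_{1k}-\dots-P_{k-1,k})A_{k-1}$, and read off the entries.
\end{proof}

The recursion \eqref{exp} does not involve $N$. Hence, for $I=-I$, the principal
minor $s^I_I(u)$ equals $\sdet S_{II}(u)$.

\subsection{Schur complement}

Fix $0\le m<n$ and put $r=n-m$, $M=N-2r$. Split the indices into
$\Bc=\{i:|i|\le m\}$ and $\Ac=\{a:|a|>m\}$. The {\it Schur complement\/} of the
block $X_{\Bc\Bc}$ of a matrix $X$ is
\[
X_{\Ac\Ac}-X_{\Ac\Bc}\,(X_{\Bc\Bc})^{-1}X_{\Bc\Ac}=\big((X^{-1})_{\Ac\Ac}\big)^{-1}.
\]
Let $\Sigma(u)$ be this $2r\times2r$ matrix for $X=S(u-M/2)$.

\begin{prop}\label{prop:schur}
The matrix $\Sigma(u)$ satisfies \eqref{quat}, and its entries commute with those
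of $S_{\Bc\Bc}(v)$. Moreover, for $a,b\in\Ac$,
\begin{align}
s^{-m\cdots m,\,a}_{-m\cdots m,\,b}(u+M/2)&=\sdet S_{\Bc\Bc}(u+M/2)\cdot\Sigma_{ab}(u),
\label{cramer}\\
\sdet S(u+M/2)&=\sdet S_{\Bc\Bc}(u+M/2)\cdot\sdet\Sigma(u).\label{block}
\end{align}
\end{prop}

\begin{proof}
We have $\Sigma(u)=S^\circ_{\Ac\Ac}(-u-r)^{-1}$, so the first claim follows from (a).
Next, multiply \eqref{quat} by $S_2(v)^{-1}$ on both sides and take the entry in row
$(i,a)$ and column $(j,b)$, where $i,j\in\Bc$. The terms with $P$ or $Q$ contribute
nothing, and we get $[s_{ij}(u),(S(v)^{-1})_{ab}]=0$. This gives the second claim.

By \eqref{exp}, for every index $c$ we have
\[
s^{-m\cdots m,\,a}_{-m\cdots m,\,c}(u)=\sdet S_{\Bc\Bc}(u)\,s_{ac}(u-M)
+\sum_{i\in\Bc}y_i(u)\,s_{ic}(u-M),
\]
where the $y_i(u)$ do not depend on $c$. The left hand side vanishes for $c\in\Bc$.
Solving these linear equations for the $y_i(u)$ and then taking $c=b$ yields
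\eqref{cramer}.

Identity \eqref{block} is the block factorization of \cite[Section~7]{mno}; we
recall the argument. Rearranging commuting factors, write
\[
\langle S_1,\dots,S_N\rangle=\langle S_1,\dots,S_M\rangle\,\Pi\,
\langle S_{M+1},\dots,S_N\rangle,
\]
where $\Pi$ is a product of the $R^t_{ij}$ with $i\le M<j$. Since
$R^t(u)^{-1}=R^t(N-u)$, the inverse of the last factor is
$\langle S^\circ_N,\dots,S^\circ_{M+1}\rangle$, formed with the arguments $-u_i-N/2$
in place of $u_i$. Therefore
\[
A_N\langle S_1,\dots,S_M\rangle\,\Pi
=\sdet S(u)\,A_N\langle S^\circ_N,\dots,S^\circ_{M+1}\rangle.
\]
Apply this to $\bigotimes_{i\in\Bc}e_i\ot\bigotimes_{a\in\Ac}e_a$. This vector is
fixed by $\Pi$, so
\[
\sdet S_{\Bc\Bc}(u)=\sdet S(u)\,\sdet S^\circ_{\Ac\Ac}(-u+N/2-1).
\]
For the matrix $\Sigma(u)$, with the empty set in place of $\Bc$, the same identity
reads $1=\sdet\Sigma(u)\,\sdet S^\circ_{\Ac\Ac}(-u+r-1)$. Together they give
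\eqref{block}.
\end{proof}

\section{Sylvester theorem for the twisted Yangian}\label{sec:ty}

We now work in $\Y(\g_N)$. Put $d(u)=D_{S_{\Bc\Bc}}(u)$ and consider the matrix
\begin{equation}\label{phi}
\Phi(u)=\Big(\al_{-m}(u)\,s^{-m\cdots m,\,a}_{-m\cdots m,\,b}(u+M/2)\Big)_{a,b\in\Ac}
=d(u)\,\Sigma(u).
\end{equation}

\begin{thm}\label{thm:sylv}
The assignment $s_{ab}(u)\mapsto\Phi_{ab}(u)$ extends to a homomorphism
$\Y(\g_{N-M})\to\Y(\g_N)$, and
\begin{equation}\label{sylv}
\sdet\Phi(u)=\al_{-m}(u)\sdet S(u+M/2)\cdot d(u-1)\cdots d(u-N+M+1).
\end{equation}
\end{thm}

\begin{proof}
By (c) and Proposition~\ref{prop:schur}, the coefficients of $d(u)$ commute with
each other and with the entries of $\Sigma(v)$. Hence $\Phi(u)$ satisfies
\eqref{quat}, and \eqref{sylv} follows from \eqref{block}. Since
$\al_{-r}(u)\,\al_{-m}(u+r)=\al_{-n}(u)$, we can rewrite \eqref{sylv} as
\begin{equation}\label{dphi}
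D_\Phi(u)=D_S(u)\prod_{|i|<r}d(u+i).
\end{equation}
Thus $D_\Phi(u)=D_\Phi(-u-1)$ by (c).

It remains to show that the series $\delta(u)$ attached to $\Phi(u)$ by (d) equals
$1$. Taking the trace in \eqref{delta} gives $\tr\Phi(u)=\delta(u)\tr\Phi(-u)$.
So the square root $\gamma(u)$ of $\delta(u)$ with constant term $1$ satisfies
$\gamma(u)\gamma(-u)=1$. By (d), the matrix $\Phi'(u)=\gamma(u)^{-1}\Phi(u)$ then
satisfies both \eqref{quat} and \eqref{sym}, and (c) applies to it. Consequently
the series
\[
b(u)=D_\Phi(u)\,D_{\Phi'}(u)^{-1}=\prod_{i=1-r}^{r}\gamma(u+i)
\]
is invariant under $u\mapsto-u-1$. The product formula shows that this substitution
also inverts it, so $b(u)=1$. Finally, $\gamma(u)=1+\gamma_qu^{-q}+\cdots$ implies
$b(u)=1+2r\gamma_qu^{-q}+\cdots$. Hence $\gamma(u)=1$.
\end{proof}

\section{Skew representations}\label{sec:sr}

From now on $\g_N=\spa_{2n}$. Its finite-dimensional irreducible modules $V(\la)$
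are labelled by the integer sequences $0\ge\la_1\ge\dots\ge\la_n$. The highest vector
of $V(\la)$ is killed by the $F_{ij}$ with $i<j$, and $F_{ii}$ acts on it by $\la_i$.
Let $V(\la)^+_\mu$ be the space of $\spa_{2m}$-highest vectors of weight $\mu$ in
$V(\la)$. It is isomorphic to $\Hom_{\spa_{2m}}(V(\mu),V(\la))$, and we assume that
it is nonzero.

For $0\le k\le n$, apply the evaluation homomorphism to the normalized Sklyanin
determinant of the submatrix of $S(u)$ on the indices $|i|\le k$, and multiply by
$\prod_{i=-k}^k(u-i+1/2)$. (In such products the value $i=0$ is included.) Denote the
result by $X_k(u)$. Its coefficients are central in $\U(\spa_{2k})$. By \eqref{phi},
the image of $\Phi(u)$ in $\U(\spa_{2n})$ is
\begin{equation}\label{act}
\frac{X_m(u)}{w_m(u)}\,G(u),\qquad\text{where}\quad
w_m(u)=\prod_{i=-m}^{m+1}(u-i+1/2)=w_m(-u)
\end{equation}
and
\begin{equation}\label{G}
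G(u)=z+F_{\Ac\Ac}-F_{\Ac\Bc}\,(z+F_{\Bc\Bc})^{-1}F_{\Bc\Ac},\qquad z=u-m-1/2.
\end{equation}
The entries of \eqref{act} commute with $\spa_{2m}$ by Proposition~\ref{prop:schur}.
So they define an action of $\Y(\spa_{2r})$ on $V(\la)^+_\mu$. This is the
{\it skew representation\/} of \cite{m:sr}.

\begin{prop}\label{prop:irr}
The $\Y(\spa_{2r})$-module $V(\la)^+_\mu$ is irreducible.
\end{prop}

\begin{proof}
Identify ${\rm gr}\,\U(\spa_{2n})$ with the polynomial functions of a matrix
$x=-x^t$. For the group $Sp_{2m}$, this matrix consists of the scalars $x_{ab}$,
the vectors $x_{\Bc b}$ with $a,b\in\Ac$, and the tensor $x_{\Bc\Bc}$ of order two.
By the first fundamental theorem \cite{w}, the invariants are spanned by complete
contractions with the symplectic form. A connected contraction is a cycle or a path.
So the invariants are generated by the $\tr x_{\Bc\Bc}^{\,q}$ and the entries of
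$x_{\Ac\Ac}$ and $x_{\Ac\Bc}\,x_{\Bc\Bc}^{\,q}\,x_{\Bc\Ac}$ with $q\ge0$. By induction
on the degree, $\U(\spa_{2n})^{\spa_{2m}}$ is generated by the elements
$\tr F_{\Bc\Bc}^{\,q}$ and the coefficients of $G(u)$. The former act on
$V(\la)^+_\mu$ by scalars, as does $X_m(u)$. Hence the twisted Yangian and the
centralizer have the same image in $\End V(\la)^+_\mu$. This image is the whole
algebra, because the surjection $\U(\spa_{2n})\to\End V(\la)$ remains surjective on
$\spa_{2m}$-invariants, by complete reducibility.
\end{proof}

We use the following part of the classification theorem of \cite{m:fd}, with the
generators indexed by $\Ac$. Every finite-dimensional irreducible
$\Y(\spa_{2r})$-module has a {\it highest vector\/} $\zeta\ne0$, unique up to a scalar,
such that
\[
s_{ab}(u)\,\zeta=0\quad(a<b),\qquad s_{m+l,m+l}(u)\,\zeta=\vp_l(u)\,\zeta\quad(1\le l\le r)
\]
for some scalar series $\vp_l(u)$. These form the {\it highest weight\/}. Furthermore,
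there are monic {\it Drinfeld polynomials\/} $P_1(u),\dots,P_r(u)$ with
\begin{equation}\label{dp}
\frac{\vp_1(-u)}{\vp_1(u)}=\frac{P_1(u+1)}{P_1(u)},\qquad
\frac{\vp_{l-1}(u)}{\vp_l(u)}=\frac{P_l(u+1)}{P_l(u)}\quad(2\le l\le r).
\end{equation}

Extend any highest weight $\ka$ of $\spa_{2k}$ by $\ka_0=0$, $\ka_{k+1}=-\infty$
and $\ka_{-i}=-\ka_i$. Its {\it diagram\/} \cite{m:sr} is
\[
\Ga(\ka)=\{(i,j)\in\ZZ^2\ |\ -k\le i\le k+1,\ \ \ka_i\le j<\ka_{i-1}\}.
\]
The cell $(i,j)$ lies in row $i$ and column $j$, and has content $j-i$. Let
$\Ga(\ka)^{(p)}$ be the image of $\Ga(\ka)$ under $(i,j)\mapsto(i-p,j)$. Write $\midd$
for the median of three elements of $\ZZ\cup\{\pm\infty\}$.

\begin{thm}\label{thm:main}
The highest weight and the Drinfeld polynomials of $V(\la)^+_\mu$ are given,
for $l=1,\dots,n-m$, by
\begin{align}
\vp_l(u)&=\prod_{i=-m}^{m+1}
\frac{u+\midd\{\mu_{i-1},\mu_i,\la_{i+l-1}\}-i+1/2}{u-i+1/2},\label{hw}\\
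P_l(u)&=\prod_{(i,j)\in\Ga(\mu)\cap\Ga(\la)^{(l-1)}}(u+j-i+1/2).\label{main}
\end{align}
\end{thm}

\begin{remark}
To recover the form of \eqref{hw} given in \cite[Theorem~4.8]{m:sr}, take out
$(u+\mu_i-i+1/2)/(u-i+1/2)$ from each factor with $i\le m$. What remains of that
factor is $1$ unless $\la_{i+l-1}>\mu_i$, and then the median equals
$\min\{\la_{i+l-1},\mu_{i-1}\}$. The two products of \cite{m:sr} collect these
remaining factors according to the sign of $i+l-1$.
\end{remark}

Let us restate \eqref{main} in the form in which it will be proved. Put
\[
L(\ka)=\{i-\ka_i\ |\ -k\le i\le k\},\qquad H(\ka)=\ZZ\setminus L(\ka),\qquad
\chi_\ka(u)=\prod_{p\in L(\ka)}(u-p+1/2).
\]
Both sets are symmetric about $0\in L(\ka)$. We call the elements of $H(\ka)$
{\it holes\/}. Each column $j$ of $\Ga(\ka)$ contains exactly one cell $(i,j)$, and we
set $h_j(\ka)=i-j-1$. Along row $i$ these numbers run over the integers strictly
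between $i-1-\ka_{i-1}$ and $i-\ka_i$; cf.\ \cite[I.(1.7)]{mac}. So $j\mapsto h_j(\ka)$
is the decreasing bijection $\ZZ\to H(\ka)$ with $h_{-1}>0>h_0$. In particular,
$h_{-1-j}=-h_j$. The {\it displacement\/}
\[
\Delta_j=h_j(\la)-h_j(\mu)
\]
is the difference of the row numbers of the cells of $\Ga(\la)$ and $\Ga(\mu)$ in
column $j$. Thus \eqref{main} says that
\begin{equation}\label{holes}
P_l(u)=\prod_{j:\ \Delta_j=l-1}\big(u-h_j(\mu)-1/2\big).
\end{equation}

\begin{example}
For $\la=(-2,-8,-10,-13)$ and $\mu=(-4,-7)$ the positive holes are
\[
\begin{array}{c|ccccccccccccccc}
\mu&1&2&3&4&6&7&8&10&11&12&13&14&15&16&\cdots\\
\la&1&2&4&5&6&7&8&9&11&12&14&15&16&18&\cdots
\end{array}
\]
The roots of $P_1(u)$ are the numbers $h+1/2$ with $\pm h=1,2,6,7,8,11,12$. Those of
$P_2(u)$ are $h+1/2$ with $h=3,4,13,14,15,-10$. This agrees with
\cite[Example~4.10]{m:sr}.
\end{example}

\subsection{One step of the restriction}

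Let $G^{(k)}(u)$ be the $2\times2$ matrix \eqref{G} for the pair
$\spa_{2k-2}\subset\spa_{2k}$; in this subsection $\Bc=\{i:|i|<k\}$. A vector has
{\it type\/} $\ka$ if it lies in the isotypic component of $V(\ka)$. Let $V$ be a
finite-dimensional $\spa_{2k}$-module. Suppose that a nonzero vector $\eta\in V$ has
type $\ka$ with respect to $\spa_{2k-2}$ and satisfies
\begin{equation}\label{eta}
G^{(k)}_{-k,k}(u)\,\eta=0,\qquad G^{(k)}_{kk}(u)\,\eta=g(u)\,\eta
\end{equation}
for a scalar series $g(u)$. Our task is to find $g(u)$.

\begin{lem}\label{lem:cent}
The series $X_k(u)$ acts on each irreducible $\spa_{2k}$-module $V(\tau)$ by
$\chi_\tau(u)$. The vector $\eta$ has some type $\ka'$ with respect to $\spa_{2k}$, and
\begin{equation}\label{gg}
-g(u)\,g(-u-1)=\chi_{\ka'}(u)/\chi_\ka(u).
\end{equation}
\end{lem}

\begin{proof}
We have $X_0(u)=u+1/2$, so by induction we may assume the first claim for $k-1$.
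In the twisted Yangian $\Y(\spa_2)$ with indices $\pm k$, relations \eqref{exp} and
\eqref{delta} give
\begin{align*}
\sdet S(u)&=\frac{2u\,s_{-k,-k}(u)+s_{kk}(u)}{2u-1}\,s_{kk}(u-1)-s_{k,-k}(u)\,s_{-k,k}(u-1)\\
&=\frac{2u+1}{2u-1}\,s_{kk}(-u)\,s_{kk}(u-1)-s_{k,-k}(u)\,s_{-k,k}(u-1).
\end{align*}
Let this algebra act on $V$ by \eqref{act} with $(n,m)=(k,k-1)$. The series $d(u)$
acts on $\eta$ by a scalar series, which we denote by the same letter. Then
$s_{kk}(u)$ acts on $\eta$ by
\begin{equation}\label{vp}
\vp(u)=\frac{d(u)\,g(u)}{u-k+1/2}=\frac{\chi_\ka(u)\,g(u)}{w_{k-1}(u)},
\end{equation}
and so $D_\Phi(u)$ acts on $\eta$ by $\vp(u)\,\vp(-u-1)$. On the other hand,
$D_\Phi(u)=D_S(u)\,d(u)$ by \eqref{dphi}. Since $d(u)=d(-u-1)$, we obtain
\begin{equation}\label{Xk}
X_k(u)\,\eta=-g(u)\,g(-u-1)\,\chi_\ka(u)\,\eta.
\end{equation}
This applies to the highest vector of $V(\tau)$, for which
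$\ka=(\tau_1,\dots,\tau_{k-1})$ and $g(u)=u+\tau_k-k+1/2$, and proves the first claim.
The polynomial $\chi_\tau(u)$ determines $\tau$. Hence the other claims also follow
from \eqref{Xk}.
\end{proof}

The next lemma combines the usual proof of Cauchy's interlacing theorem with the
eigenvalue calculation behind the characteristic identities of \cite{g}.

\begin{lem}\label{lem:int}
The series $g(u)=u+\cdots$ is a rational function. Its zeros and poles are simple,
lie in $\ZZ+1/2$, and alternate, beginning and ending with a zero. Every pole has the
form $p-1/2$ with $p\in L(\ka)$.
\end{lem}

\begin{proof}
Choose a positive definite Hermitian form on $V$ invariant under the compact form of
$\spa_{2k}$, so that $F_{ij}^*=F_{ji}$. Let $W$ be the space with orthonormal basis
$e_i$, $i\in\Bc$. Then $F_{\Bc\Bc}=\sum e_{ij}\ot F_{ij}$ is a self-adjoint operator on
$W\ot V$. Make $W$ into the dual of the vector representation of $\spa_{2k-2}$, with
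$F_{ij}$ acting by $-e_{ji}+\theta_{ij}e_{-i,-j}$. The element $\sum_{i\in\Bc} e_i\ot F_{ik}$
is invariant, and so the vector $\omega=\sum_{i\in\Bc} e_i\ot F_{ik}\,\eta$ has type $\ka$.

The Casimir element $C=\frac12\sum_{i,j\in\Bc}F_{ij}F_{ji}$ acts on an
$\spa_{2k-2}$-module $V(\tau)$ by $\sum_{i=1}^{k-1}\big((i-\tau_i)^2-i^2\big)$, and on
$W$ by $2k-1$. Expanding its action on the tensor product gives
\[
2F_{\Bc\Bc}=2k-1+1\ot C|_V-C|_{W\ot V}.
\]
The type $\ka$ occurs in $W\ot V(\tau)$ only if $\tau$ is obtained by changing one
entry $\ka_i$ to $\ka_i\pm1$. On this component $F_{\Bc\Bc}$ equals $k-p$, where
$p=\pm(i-\ka_i)\in L(\ka)$. Thus $\omega$ is an orthogonal sum of vectors $\omega_p$
with $F_{\Bc\Bc}\,\omega_p=(k-p)\,\omega_p$. Normalize $\eta$ by $\|\eta\|=1$. Then
\eqref{G} gives
\[
g(u)=\big(G^{(k)}_{kk}(u)\,\eta,\eta\big)
=u-k+\frac12+(F_{kk}\,\eta,\eta)-\sum_{p\in L(\ka)}\frac{\|\omega_p\|^2}{u-p+1/2}.
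\]
This function increases from $-\infty$ to $+\infty$ on each of the intervals into which
its poles divide the real line. So it has one zero in each interval, and by degree
there are no others. By \eqref{gg}, a zero of $g(u)$ is a zero of $\chi_{\ka'}(u)$ or
a pole of $g(-u-1)$, and hence lies in $\ZZ+1/2$.
\end{proof}

Let $f(u)$ be a rational function with all zeros and poles in $\ZZ+1/2$. For
$y\in\ZZ$, let $[f](y)$ be the number of its zeros minus the number of its poles to
the left of $y$, counted with multiplicity. The order of $f$ at $y+1/2$ is
$[f](y+1)-[f](y)$, and
\[
[f_1f_2]=[f_1]+[f_2],\quad [f(u+1)](y)=[f](y+1),\quad [f(-u)](y)=\deg f-[f](-y).
\]
Suppose that $f(u)=P(u+1)/P(u)$ for a monic polynomial $P$. The rightmost root of $P$
in any coset of $\ZZ$ is a pole of $f$, so all roots of $P$ lie in $\ZZ+1/2$. Hence
\begin{equation}\label{pos}
[f]\ge0\qquad\text{and}\qquad P(u)=\prod_{y\in\ZZ}(u-y-1/2)^{[f](y)}.
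\end{equation}
We write $\one_E$ for the indicator function of a set $E\subset\ZZ$.

\begin{prop}\label{prop:step}
Each of the numbers $\ve_j=h_j(\ka')-h_j(\ka)$ equals $-1$, $0$ or $1$, and $[g]$ is the
indicator function of the set $\{h_j(\ka)\ |\ \ve_j=1\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:int}, $[g]=\one_E$ for some $E\subset\ZZ$. The $\Y(\spa_2)$-module
generated by $\eta$ has an irreducible quotient with the highest weight \eqref{vp}.
Since $w_{k-1}$ is even and $L(\ka)$ is symmetric, we have
\begin{equation}\label{P1}
\big[\vp(-u)/\vp(u)\big]=\one_{H(\ka)}-\one_E-\one_{-E}.
\end{equation}
This function is nonnegative by \eqref{dp} and \eqref{pos}. So $E$ and $-E$ are
disjoint subsets of $H(\ka)$. Define $T:H(\ka)\to\ZZ$ by adding $1$ to the elements of
$E$, subtracting $1$ from those of $-E$, and fixing the other holes. Comparing the
orders of both sides of \eqref{gg} at each point $y-1/2$, we get
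\[
\one_{H(\ka')}=\big(\one_{H(\ka)}-\one_E-\one_{-E}\big)+\one_{E+1}+\one_{-E-1}.
\]
The right hand side counts preimages under $T$. Therefore $T$ is a bijection from
$H(\ka)$ onto $H(\ka')$.

It can fail to be increasing only if $y\in E$ and $y+1\in-E$ for some $y$. In that
case $y+1\notin E$, so $g$ has a pole at $y+1/2$. Then $y+1\in L(\ka)$ by
Lemma~\ref{lem:int}, which contradicts $-E\subset H(\ka)$. Thus $T$ is increasing.
As $T(-y)=-T(y)$, it takes $h_j(\ka)$ to $h_j(\ka')$ for every $j$.
\end{proof}

\subsection{Highest weight and Drinfeld polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta$ be the highest vector of $V(\la)^+_\mu$, and let $k=m+l$ with $1\le l\le r$.
By \eqref{act} and Lemma~\ref{lem:cent},
\[
G_{ak}(u)\,\zeta=0\quad(a<k),\qquad G_{kk}(u)\,\zeta=g_l(u)\,\zeta,\qquad
\text{where}\quad\vp_l(u)=\frac{\chi_\mu(u)\,g_l(u)}{w_m(u)}.
\]

We claim that $\zeta$ satisfies \eqref{eta} with $g(u)=g_l(u-l+1)$. This is an instance
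of the heredity of Schur complements; cf.\ \cite{gr}. Let $Z$ be the submatrix of
$u-m-1/2+F$ on the indices $|i|\le k$. For a set $I$ of these indices with $k\notin I$,
there is a unique vector $v=e_k\ot\zeta+\sum_{i\in I}e_i\ot v_i$, where
$v_i\in V(\la)[[u^{-1}]]$, such that $(Zv)_i=0$ for $i\in I$. The other components of
$Zv$ are obtained by applying to $\zeta$ the column $k$ of the Schur complement of
$Z_{II}$. For $I=\{i:|i|\le m\}$ we thus have $Zv=e_k\ot g_l(u)\,\zeta$. Hence the same
$v$ serves for $I=\{i:|i|<k\}$. The Schur complement for this set is $G^{(k)}(u+l-1)$,
and the claim follows.

Apply Lemma~\ref{lem:cent} and Proposition~\ref{prop:step} successively for
$l=1,\dots,r$. We find that $\zeta$ has a type $\ka^{(l)}$ with respect to each
$\spa_{2m+2l}$, where $\ka^{(0)}=\mu$ and $\ka^{(r)}=\la$. The steps
$\ve_j^{(l)}=h_j(\ka^{(l)})-h_j(\ka^{(l-1)})$ lie in $\{-1,0,1\}$, and
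$[g_l]=\one_{Y_l}$ for the set
\begin{equation}\label{Y}
Y_l=\{h_j(\ka^{(l-1)})-l+1\ |\ \ve^{(l)}_j=1\}=\{h_j(\ka^{(l)})-l\ |\ \ve^{(l)}_j=1\}.
\end{equation}
For $l\ge2$ we have $\vp_{l-1}/\vp_l=g_{l-1}/g_l$, and so $Y_l\subset Y_{l-1}$ by
\eqref{dp} and \eqref{pos}. Use the first expression in \eqref{Y} for $Y_l$ and the
second for $Y_{l-1}$. Since the numbers $h_j(\ka^{(l-1)})$ are distinct, the inclusion
means that
\[
\ve_j^{(l)}=1\quad\text{implies}\quad\ve_j^{(l-1)}=1.
\]
Replacing $j$ by $-1-j$ gives the same implication for the value $-1$. The sum of the
sequence $\ve^{(1)}_j,\dots,\ve^{(r)}_j$ is $\Delta_j$. It therefore consists of
$|\Delta_j|$ terms equal to $\sgn\Delta_j$, followed by zeros. Hence
\[
Y_l=\{h_j(\mu)\ |\ \Delta_j\ge l\}.
\]
For $l\ge2$ it follows that $[\vp_{l-1}/\vp_l]$ is the indicator function of
$\{h_j(\mu)\ |\ \Delta_j=l-1\}$. By \eqref{P1}, $[\vp_1(-u)/\vp_1(u)]$ is the indicator
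function of $\{h_j(\mu)\ |\ \Delta_j=0\}$. Now \eqref{pos} gives \eqref{holes}, and so
\eqref{main}.

Finally, a cell $(i,j)$ of $\Ga(\mu)$ has $\Delta_j\ge l$ exactly when $j<\la_{i+l-1}$.
In row $i$ these are the cells with $\mu_i\le j<\beta_i$, where
$\beta_i=\midd\{\mu_{i-1},\mu_i,\la_{i+l-1}\}$. So $Y_l$ is the disjoint union of the
integer intervals $i-\beta_i\le y<i-\mu_i$ for $-m\le i\le m+1$. Since $g_l(u)$ has
leading coefficient $1$, this means that
\[
\chi_\mu(u)\,g_l(u)=\prod_{i=-m}^{m+1}(u+\beta_i-i+1/2),
\]
which is \eqref{hw}.
\end{proof}

\end{document}
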